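\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ff}[1]{{\mathbb F}_{#1}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\begin{frontmatter}
\title{On exceptional almost perfect nonlinear polynomials of degree $2^\alpha+2^\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubry, McGuire and Rodier conjectured that a polynomial which is APN over
infinitely many binary fields is equivalent to a Gold or a Kasami--Welch
monomial. Recently, the conjecture was verified for quadratic polynomials and
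for polynomials of degree $2^\alpha+1$. Here, we prove it for every polynomial
of degree $2^\alpha+2^\beta$, $\alpha>\beta\ge0$, with no condition on the lower
terms, by studying the Galois groups of the composition factors of a derivative.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In characteristic two, {\em almost perfect nonlinear} (APN) functions give the
S-boxes with the best resistance to differential cryptanalysis \cite{Nyberg}.
They also correspond to good double-error-correcting binary codes \cite{CCZ}.
Most known constructions depend on the size of the field, and it is natural to
ask which fixed polynomials are APN over infinitely many fields.

\begin{definition}
Let $q=2^m$ and $f\in\ff q[x]$, and put $D_bf(x)=f(x+b)+f(x)$. The polynomial
$f$ is {\em APN} over $\ff{q^n}$ if $D_bf(x)=t$ has at most two solutions in
$\ff{q^n}$ for all $b,t\in\ff{q^n}$ with $b\ne0$. It is {\em exceptional APN} if
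this holds for infinitely many $n$.
\end{definition}

The Gold monomials $x^{2^h+1}$ and the Kasami--Welch monomials $x^{4^h-2^h+1}$
are exceptional APN when $\gcd(h,m)=1$. Hernando and McGuire \cite{HM} showed
that no other odd exponent occurs for monomials. For polynomials, the expected
answer is the following; see \cite{CCZ} for the notion of equivalence.

\begin{conjecture}[Aubry, McGuire, Rodier \cite{AMR}]\label{conj}
Every exceptional APN polynomial is CCZ-equivalent to a Gold or a Kasami--Welch
monomial.
\end{conjecture}

Terms whose exponent is $0$ or a power of $2$ do not affect the APN property,
and we disregard them when speaking of the degree $d$ of $f$. In \cite{AMR} the
conjecture is proved for odd $d$ other than the Gold and Kasami--Welch numbers.

The degrees $d=2^\alpha+2^\beta$ are delicate, because the leading monomial is a
power of a Gold monomial and because non-monomial examples exist, such as
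$x^{12}+cx^3$ with $c\in\ff4\setminus\ff2$ \cite{AMR}. The cases $d=12$ and
$d=20$ were treated in \cite{Rodier4e} and \cite{Caullery}. Agrinsoni, Janwa and
Delgado \cite{AJD} settled the case $\beta=0$. Aubry, Herbaut and Issa
\cite{AHI} excluded the polynomials with $\beta\ge2$ and
$\gcd(\alpha,\beta)\le2$ in which $x^{d-1}$ occurs. Very recently, Fan
\cite{Fan} classified the exceptional APN polynomials in which {\em every}
exponent has at most two nonzero binary digits.

In this paper, we prove Conjecture~\ref{conj} for all polynomials of degree
$2^\alpha+2^\beta$. Precisely, we show in Theorem~\ref{th:main} that such a
polynomial is exceptional APN if and only if
\begin{equation}\label{eq:gold}
f(x)=L_1\big(L_2(x)^{2^h+1}\big)+L_3(x)+c,
\end{equation}
where $h\ge1$, $\gcd(h,m)=1$, $c\in\ff q$, the $L_i\in\ff q[x]$ are additive,
and $L_1,L_2$ permute $\ff q$. It follows that the conjecture holds whenever the
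odd part of $d$ is not a Kasami--Welch number $4^h-2^h+1\ge13$. Those remaining
degrees are not treated here.

Our starting point is the method used by Bartoli and Calderini \cite{BC} for
exceptional PcN and APcN monomials; see also \cite{AHV}. They obtain primitivity
of the Galois group of a derivative from L\"uroth's theorem, determine the group
by means of an inertia subgroup, and conclude that a Frobenius element fixes too
many roots. In our situation $D_bf$ is decomposable, so we apply this strategy
to an indecomposable factor.

Section~\ref{sec:pre} contains the notation and the results that we quote. In
Section~\ref{sec:char} we prove that a derivative whose degree is a power of $2$
is either affine or has a critical value fixed by Frobenius. In
Section~\ref{sec:non} we rule out the second possibility by letting $b$ tend to
infinity. Hence $f$ is quadratic, and Fan's theorem applies.

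\section{Preliminaries}\label{sec:pre}

All fields of coefficients have characteristic two, and a bar denotes an
algebraic closure. A polynomial is
\begin{itemize}
\item {\em additive} if all its exponents are powers of $2$;
\item {\em affine} if it is the sum of an additive polynomial and a constant;
\item {\em quadratic} if each exponent has at most two nonzero binary digits.
\end{itemize}
A {\em critical value} of $P$ is an element $P(\xi)$ with $P'(\xi)=0$.

Let $f=\sum c_ex^e\in\ff q[x]$ be non-affine, and let $S$ be the set of the
exponents $e$ with $c_e\neq0$ which are neither $0$ nor powers of $2$. Thus
$d=\max S$. By the {\em digits} of an integer we mean the powers of $2$ in its
binary expansion. Lucas' theorem gives
\begin{equation}\label{eq:Phi}
\Phi(x,a,b):=D_aD_bf(x)=\sum_{e\in S}c_e\sum_{(i,j)}x^{e-i-j}a^ib^j,
\end{equation}
where $i$ and $j$ run over the sums of two disjoint nonempty sets of digits of
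$e$. We work under the following hypothesis.
\begin{itemize}
\item[(H)] Up to scalars, $a$, $b$ and $a+b$ are the only absolutely irreducible
factors of $\Phi$ defined over $\ff q$.
\end{itemize}

\begin{lemma}[cf.\ \cite{AMR}]\label{lem:H}
There is a constant $C(d)$ such that {\rm(H)} holds whenever $f$ is APN over a
field $\ff{q^n}$ with $q^n>C(d)$.
\end{lemma}
\begin{proof}
By the Lang--Weil bound, any further factor has $q^{2n}+O_d(q^{3n/2})$ zeros
over $\ff{q^n}$, and only $O_d(q^n)$ of them satisfy $ab(a+b)=0$. Each remaining
zero gives four points in a fibre of $D_bf$.
\end{proof}

Assume (H), and let all the absolutely irreducible factors of $\Phi$ be defined
over $\ff{q^{n_0}}$. We call $\ff{q^n}$ a {\em good field} if $\gcd(n,n_0)=1$.
Then (H) holds over every good field, and every good field lies in arbitrarily
large good fields.

We rely on three classification results. The last one depends on the
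classification of finite simple groups.

\begin{theorem}[\cite{HM}]\label{th:HM}
If $e\ge3$ is odd and $x^e$ is APN over infinitely many fields $\ff{2^n}$, then
$e=2^h+1$ or $e=4^h-2^h+1$ for some $h\ge1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{Fan}}]\label{th:Fan}
For a non-affine quadratic $f\in\ff q[x]$ the following are equivalent: $f$ is
exceptional APN; $f$ satisfies {\rm(H)}; $f$ has the form \eqref{eq:gold}. In
this case, over every $\ff{q^n}$ with $q^n\ge8$ on which $f$ is APN, $L_1$ and
$L_2$ are permutations, so that $f$ is equivalent to $x^{2^h+1}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Gur}}]\label{th:Gur}
Let a nonabelian finite simple group act transitively on $n>1$ points, where $n$
is a power of $2$. Then $n\ge8$, and the action is the natural one of
$\mathrm{Alt}(n)$, or that of $\mathrm{PSL}_2(\ell)$ on the projective line,
where $\ell=n-1$ is prime.
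\end{theorem}

The next facts are standard; see for instance \cite[Section 2]{GZ}.

\begin{lemma}\label{lem:ram}
Let $E_2/E_1$ be a separable extension of degree $n$ of function fields over an
algebraically closed field. Let $I=I_0\ge I_1\ge\cdots$ be the ramification
groups of a place of its Galois closure above a place $\mathfrak p$ of $E_1$,
acting on the $n$ embeddings of $E_2$.
\begin{enumerate}
\item The places of $E_2$ above $\mathfrak p$ correspond to the orbits of $I$,
and their ramification indices are the orbit lengths.
\item $I_1$ is a normal Sylow $2$-subgroup of $I$, and $I_1/I_2$ is elementary
abelian.
\item The different exponents above $\mathfrak p$ have sum
$\sum_{i\ge0}(n-\mathrm{orb}(I_i))/[I:I_i]$, where $\mathrm{orb}$ denotes the
number of orbits.
\end{enumerate}
\end{lemma}

\section{A characterization of affine derivatives}\label{sec:char}

Let $k$ be a finite field and $K=k((\eps))$, with an absolute value such that
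$|\eps|<1$. Let $t$ be transcendental over $K$.

\begin{definition}
A {\em Frobenius lift} is an automorphism of $\overline{K(t)}$ over $K(t)$ which
acts on $\kb$ as $z\mapsto z^{|k|}$. A nonconstant $Q\in K[x]$ is
{\em $r$-bounded} if no Frobenius lift fixes more than $r$ distinct roots of
$Q(x)-t$.
\end{definition}

\begin{lemma}\label{lem:bounded}
Assume {\rm(H)}, let $k$ be good, and let $b\in K\setminus k$. Then $D_bf$ is
$2$-bounded.
\end{lemma}
\begin{proof}
Otherwise a Frobenius lift fixes two roots $x_1,x_2$ with
$x_2\notin\{x_1,x_1+b\}$. The point $(x_1,x_1+x_2,b)$ is a zero of $\Phi$, and
$x_1,b$ are algebraically independent over $\kb$. Its ideal over $\kb$ is
therefore generated by an absolutely irreducible factor of $\Phi$ other than
$a$, $b$, $a+b$. This ideal is stable under Frobenius, so the factor is defined
over $k$, a contradiction.
\end{proof}

The next lemma extracts information from the fact that a polynomial cover has
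genus zero and a single place at infinity. We write $1_H^G$ for the permutation
character of $G$ on $G/H$.

\begin{lemma}\label{lem:genus}
Let $g\in\Kb[x]$ with $g'\ne0$, let $M$ be the splitting field of $g(x)-t$ over
$\Kb(t)$, and let $G$ be its Galois group. Let $G_2<G_1\le G$ with $[G_1:G_2]$
even. Suppose that $1_{G_2}^G-1_{G_1}^G$ is afforded by a space of complex
functions on the roots of $g(x)-t$. Then each of $M^{G_1}$, $M^{G_2}$ has genus
zero and exactly one place above $t=\infty$.
\end{lemma}
\begin{proof}
Let $I$ be an inertia group at $\infty$, and let $\psi$ be the character of $G$
on the $3$-adic Tate module of the Jacobian of $M$. For $H\le G$, twice the
genus of $M^H$ is $\langle1_H^G,\psi\rangle$ (see \cite{KR}), and the number of
places of $M^H$ above $\infty$ is $\langle1_H^G,1_I^G\rangle$. These numbers are
$0$ and $1$, both for $H=G$ and for the stabilizer of a root. So every
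nontrivial constituent of the permutation character on the roots is orthogonal
to $\psi$ and to $1_I^G$.

The character $1_{G_2}^G-1_{G_1}^G$ is a sum of such constituents. Hence
$M^{G_1}$ and $M^{G_2}$ have the same genus $\gamma$ and the same number $s$ of
places above $\infty$. These places are totally and wildly ramified in
$M^{G_2}/M^{G_1}$. With $n=[G_1:G_2]$, the Riemann--Hurwitz formula gives
$2\gamma-2\ge n(2\gamma-2)+sn$. Thus $\gamma=0$ and $s=1$.
\end{proof}

Fix a compatible system of powers $\eps^r\in\Kb$, $r\in\mathbb Q$. Let $\sigma$
be an automorphism of $\Kb/K$ which fixes them and acts on $\kb$ as
$z\mapsto z^{|k|}$, and let $F$ be its fixed field. A {\em lift of $\sigma$} is
an extension of $\sigma$ to $\overline{K(t)}$ fixing $t$.

\begin{theorem}\label{th:char}
Let $P\in K[x]$ be a $2$-bounded polynomial whose degree is a power of $2$.
Suppose that $P'\ne0$ and that $P(x+b)=P(x)$ for some $b\in K^*$. Then $P$ is
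affine if and only if it has no critical value in $F$.
\end{theorem}

Steps 4 and 5 below are close in spirit to the analysis of exceptional
polynomials of affine type in \cite{GM,FanExc}. The composition factors of $P$
need not be exceptional, so we argue directly.

\begin{proof}
An affine $P$ with $P'\neq0$ has no critical values. Suppose that $P$ is not
affine.

\medskip\noindent{\bf Step 1: an indecomposable factor.}
The group $U=\{c\in\Kb: P(x+c)=P(x)\}$ is finite and $\sigma$-stable. So
$\Lambda=\prod_{c\in U}(x+c)$ is an additive polynomial over $F$, and
$P=P_1\circ\Lambda$ with $P_1\in F[x]$ and $\deg P_1>1$. Write
\[
P=P_2\circ g\circ\Lambda,
\]
where $P_2,g\in F[x]$ and $g$ is indecomposable over $F$ of degree greater than
one. Then $g'\ne0$ and $\deg g$ is a power of $2$. By the definition of $U$, no
nonzero translation leaves $g$ invariant.

Let $\mathcal R$ be the set of roots of $g(x)-t$, and let $A$ and $G$ be its
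Galois groups over $F(t)$ and $\Kb(t)$. By L\"uroth's theorem, $A$ is primitive.
Since $1\ne G\trianglelefteq A$, the group $G$ contains a minimal normal
subgroup $N$ of $A$, and $N$ is transitive.

\medskip\noindent{\bf Step 2: a double cover.}
Some lift of $\sigma$ fixes a root $x$ of $P-t$, and it then fixes $x+c$ for all
$c\in U\cap F$. Hence $U\cap F=\{0,b\}$, and $U_0=(\sigma-1)U$ has index $2$ in
$U$. Put $\Lambda_0=\prod_{c\in U_0}(x+c)$. Then
$\Lambda=\Lambda_0^2+\lambda\Lambda_0$ with $\lambda\in F^*$.

Above each $p\in\mathcal R$ lie the two solutions of $y^2+\lambda y=p$. For an
automorphism $\tau$ over $F(t)$ fixing $p$, put $\theta_p(\tau)=0\in\ff2$ if
$\tau$ fixes these solutions, and $\theta_p(\tau)=1$ if it exchanges them. We
claim the following.
\begin{itemize}
\item[$(*)$] A lift $\tau$ of $\sigma$ has at most one fixed point
$p\in\mathcal R$ with $\theta_p(\tau)=0$.
\end{itemize}
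Indeed, let $p$ be such a point and let $\Lambda(x)=p$. Then $\tau$ fixes
$\Lambda_0(x)$, so $\tau x+x=\sigma c+c$ for some $c\in U$. Thus $\tau$ fixes
$x+c$ and $x+c+b$. These are roots of $P-P_2(t)$ at which $\Lambda$ takes the
value $p$. As $P_2(t)$ is transcendental and $P$ is $2$-bounded, $(*)$ follows.

\medskip\noindent{\bf Step 3: $N$ is abelian.}
Otherwise $N=N_1\times\dots\times N_l$, with nonabelian simple factors conjugate
in $A$. The orbits of the $N_i$ have a common length $n>1$ dividing $\deg g$, so
Theorem~\ref{th:Gur} applies. For $p\in\mathcal R$, the stabilizer $N_p$
normalizes $N_p\cap N_i$, which is self-normalizing in $N_i$. Hence
$N_p=\prod_i(N_p\cap N_i)$. Therefore
$\mathcal R=\Delta_1\times\dots\times\Delta_l$, where $\Delta_i$ is the set of
orbits of $\prod_{j\ne i}N_j$ and $|\Delta_i|=n$. The group $A$ preserves this
product structure, permuting the factors.

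Suppose that $N_1=\mathrm{PSL}_2(\ell)$. Let $G_1$ be the normalizer of $N_1$ in
$G$, and let $G_2$ be the stabilizer in $G_1$ of a point of $\Delta_1$. The
character $1_{G_2}^G-1_{G_1}^G$ is afforded by the span of the $G$-translates of
the sum-zero functions of the first coordinate. By Lemma~\ref{lem:genus},
$M^{G_2}/M^{G_1}$ is an extension of degree $n$ of fields of genus zero, with a
totally ramified place. The group of its Galois closure normalizes $N_1$ in
$\mathrm{Sym}(\Delta_1)$, so it lies in $\mathrm{PGL}_2(\ell)$.

Let $I$ be the inertia group at this place. Then $n$ divides $|I_1|$, so $I_1$
is cyclic or dihedral of order at least $8$, and its centre contains a unique
involution. The group $I$ centralizes this involution. Centralizers of
involutions in $\mathrm{PGL}_2(\ell)$ have order $2(\ell\pm1)$, and
$8\nmid2(\ell-1)$. So $|I|$ divides $2n$, and $I=I_1$. In
Lemma~\ref{lem:ram}(3) the terms $i=0,1$ now contribute $2n-2$, which is the
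whole degree of the different. Hence $I_2=1$ and $I_1$ is elementary abelian, a
contradiction.

Suppose that $N_1=\mathrm{Alt}(n)$. Call two roots {\em far} if they differ in
every coordinate. This relation is preserved by $A$, and $N$ is transitive on
the ordered triples of pairwise far roots. So some lift $\tau$ of $\sigma$ fixes
three pairwise far roots. By $(*)$, two of them satisfy
$\theta_p(\tau)=\theta_{p'}(\tau)=1$.

Let $\widetilde G$ be the Galois group of $g(y^2+\lambda y)-t$ over $\Kb(t)$,
and let $T\le\ff2^2$ be the image of the stabilizer $\widetilde G_{p,p'}$ under
$(\theta_p,\theta_{p'})$. By $(*)$ we have $(1,1)\notin T$. Some element of
$\widetilde G$ exchanges $p$ and $p'$, so $T$ is invariant under the exchange of
coordinates. Thus $T=0$. In particular $\theta_p$ vanishes on the kernel of
$\widetilde G\to G$, and it defines a homomorphism on $G_p$. It vanishes on
$G_{p,p'}$ and on the perfect group $N_p\cong\mathrm{Alt}(n-1)^l$. Since $N_p$
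is transitive on the roots far from $p$, we have $G_p=N_pG_{p,p'}$. So
$\theta_p$ vanishes on $\widetilde G_p$, which contradicts the transitivity of
$\widetilde G$.

\medskip
From now on $N$ is elementary abelian and regular, and we put $n=|N|=\deg g$. We
identify $\mathcal R$ with $N$. Then $G=N\rtimes G_0$ with
$G_0\le\mathrm{GL}(N)$, and $A$ acts irreducibly on $N$.

\medskip\noindent{\bf Step 4: $g$ has at most one critical value.}
An involution in $G$ has at most $n/2$ fixed points. An element of odd prime
order has at most $n/4$ fixed points, because they form an affine subspace whose
complement has size divisible by that prime. It therefore has at most
$n/4+n/4$ orbits. So every nontrivial subgroup of $G$ has at most $n/2$ orbits
of odd length.

At a point of ramification index $e$, the polynomial $g'$ vanishes to order at
least $e-1$, and to order at least $e$ if $e$ is even. By
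Lemma~\ref{lem:ram}(1), each critical value accounts for at least $n/2$ zeros of
$g'$, counted with multiplicity. The claim follows from $\deg g'\le n-2$.

\medskip\noindent{\bf Step 5: $g$ has a critical value.}
Let $I\le G$ be an inertia group at $\infty$. The $2$-group $I_1$ fixes one of
the $n-1$ nontrivial characters of $N$, say $\chi$. Let $H$ be the stabilizer of
$\chi$ in $G_0$, and put $G_1=N\rtimes H$ and $G_2=\ker\chi\rtimes H$. Then
$1_{G_2}^G-1_{G_1}^G$ is afforded by the span of the conjugates of $\chi$. By
Lemma~\ref{lem:genus}, $I$ is transitive on $G/G_1$. As $I_1\le G_1$, the index
$[G:G_1]$ is odd, and $\infty$ is tamely ramified in $M^{G_1}/\Kb(t)$.

If $g$ has no critical value, this extension is unramified elsewhere, so it is
trivial by the Riemann--Hurwitz formula. Then $G$ fixes $\chi$. The characters
fixed by $G$ form an $A$-invariant subgroup, so $G$ fixes all of them and $G=N$.
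Hence $\Kb(x)/\Kb(g(x))$ is Galois. Its nontrivial automorphisms are involutions
fixing $x=\infty$, that is, translations. This contradicts Step 1.

\medskip
So $g$ has exactly one critical value $t_1$, and $t_1\in F$ because $g\in F[x]$.
By the chain rule, $P_2(t_1)\in F$ is a critical value of $P$.
\end{proof}

\section{Non-existence results for non-quadratic polynomials}\label{sec:non}

We first show that boundedness controls the reductions of a polynomial on
several discs at once, even when these reductions are inseparable. The averaging
argument is that of Guralnick, Tucker and Zieve \cite{GTZ}. A version for
additive polynomials is used in \cite[Section 2.2]{Fan}.

\begin{lemma}\label{lem:red}
Let $Q\in K[x]$ be $r$-bounded. Let $x_i,t_0\in K$ and $\rho,\kappa\in K^*$,
with $|x_i-x_j|>|\rho|$ for $i\ne j$. Suppose that
$Q(x_i+\rho y)=t_0+\kappa Q_i(y)$, where each $Q_i\in k[[\eps]][y]$ has a
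nonconstant reduction $\overline{Q_i}\in k[y]$. Then there are at most $r$ pairs
$(i,y_0)$ with $y_0\in k$ and $\overline{Q_i}(y_0)=0$.
\end{lemma}
\begin{proof}
Write $t=t_0+\kappa T$, and let $\mathcal L$ be the field of fractions of
$R=\kb[[\eps,T]]$. For each pair $(i,y_0)$, Weierstrass preparation writes
$Q_i(y_0+Y)-T$ as a unit times a distinguished polynomial
$W\in k[[\eps,T]][Y]$. The ring $R[Y]/(W)\cong\kb[[\eps,Y]]$ is a domain, so $W$
is irreducible over $\mathcal L$.

The elements $x_i+\rho(y_0+Y)$ with $W(Y)=0$ form a set $Z$ of roots of $Q-t$,
on which $\Gamma=\mathrm{Aut}(\overline{\mathcal L}/\mathcal L)$ is transitive.
The roots of $W$ have positive value for any extension of the $(\eps,T)$-adic
valuation, so distinct pairs give disjoint sets $Z$.

Let $\tau$ extend the coefficientwise Frobenius of $R$ to
$\overline{\mathcal L}$. Then $\tau Z=Z$, and a given $z\in Z$ is fixed by
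$\tau\gamma$ for a proportion $1/|Z|$ of the $\gamma\in\Gamma$. So $\tau\gamma$
has on average one fixed point in each $Z$. Every $\tau\gamma$ restricts to a
Frobenius lift, and hence there are at most $r$ sets $Z$.
\end{proof}

\begin{corollary}\label{cor:red}
Assume {\rm(H)} and let $k$ be good. Let $x\in K$, $b\in K\setminus k$ and
$\rho,\kappa\in K^*$. Suppose that $\Phi(x,\rho y,b)/\kappa\in k[[\eps]][y]$ has
a nonzero reduction. Then this reduction has at most two roots in $k$. If
$|\rho|<|b|$, its only root in $k$ is $0$.
\end{corollary}
\begin{proof}
The reduction vanishes at $0$, so it is nonconstant. Apply
Lemmas~\ref{lem:bounded} and~\ref{lem:red} with $Q=D_bf$, $t_0=Q(x)$ and
$x_1=x$. If $|\rho|<|b|$, take also $x_2=x+b$, for which $Q_2=Q_1$.
\end{proof}

We also need a variant of Jordan's classical argument on primitive groups
containing a cycle.

\begin{lemma}\label{lem:jordan}
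Let $E\in\ff q[x]$, with $E'\ne0$, permute infinitely many extensions of
$\ff q$. Suppose that $0$ is a root of $E$ of multiplicity $n$, and that every
other root has multiplicity prime to $n$. Then $n$ divides $\deg E$.
\end{lemma}
\begin{proof}
Let $G$ be the geometric Galois group of $E(x)-t$. The {\em colour} of an
ordered pair of distinct roots is its $G$-orbit. Colours correspond to the
absolutely irreducible factors of $(E(X)-E(Y))/(X-Y)$. By the Hasse--Weil bound
none of these is defined over $\ff q$, so no colour is fixed by a Frobenius
element of the arithmetic Galois group.

Let $I$ be an inertia group at $t=0$, and let $B$ be its orbit of length $n$
corresponding to $x=0$. Any other orbit $B'$ has length prime to $n$, so $I$ is
transitive on $B\times B'$. Thus, for $z\notin B$, the colours of $(x,z)$ and of
$(z,x)$ do not depend on $x\in B$. The same holds for every translate
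$\gamma B$, $\gamma\in G$.

It suffices to show that $B$ is a block. If not, there is $\gamma\in G$ such
that $B_1=B\setminus\gamma B$ and $B_2=B\cap\gamma B$ are both nonempty. Choose
$z\in\gamma B\setminus B$. For $x\in B_1$ and $y\in B_2$, the pair $(x,y)$ has
the colour of $(x,z)$, which does not depend on $x$. So $B_1\times B_2$ has a
single colour.

The decomposition group preserves $B$, and $I$ is transitive on $B$. Hence some
Frobenius element $\tau$ preserves $B$ and fixes a point of the smaller of $B_1$
and $B_2$. Since $|B_1|-|B_1\cap\tau B_1|=|B_2|-|B_2\cap\tau B_2|$, both sets
meet their images. So $\tau$ fixes the colour of $B_1\times B_2$, a
contradiction.
\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{eq:standing}
f=\sum_{e\in S}c_ex^e\ \text{ satisfies (H)},\qquad f'\ne0,\qquad
d=2^\alpha+2^\beta,\quad\alpha>\beta\ge0.
\end{equation}
For $e\in S$, let $u_e<v_e$ be the two smallest digits of $e$, and put
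$n_e=e-u_e$. For $w>0$, let $S_w$ be the set of the $e\in S$ maximizing
$e-u_ew$. If $x$ has weight $1$ and $b$ has weight $1-w$, the part of $D_bf(x)$
of highest weight is $\sum_{e\in S_w}c_ex^{n_e}b^{u_e}$.

\begin{lemma}\label{lem:degree}
Assume \eqref{eq:standing}. Then $S_w=\{d\}$ for $0<w<1$, the polynomial
$D_bf(x)\in\ff q[b,x]$ has degree $2^\alpha$ in $x$, and $\deg f'$ is a power of
$2$.
\end{lemma}
\begin{proof}
Distinct elements of $S_w$ have distinct $u_e$. The set $S_w$ is a singleton
except at finitely many rational $w$, which we call breaks. It consists of $d$
for small $w$, and of the largest odd element of $S$ for large $w$. As $w$
increases through a break, the maximizer passes from the element of $S_w$ with
the largest $u_e$ (the incoming one) to that with the smallest $u_e$ (the
outgoing one). On $S_w$ we have
\begin{equation}\label{eq:line}
n_e=(w-1)u_e+\text{constant}.
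\end{equation}

Let $w\ne1$ be a break at which the incoming $n_e$ is a power of $2$, and put
$E(x)=\sum_{e\in S_w}c_ex^{n_e}$. We claim that the smallest exponent of $E$
divides the largest.

Let $x_0\ne z_0$ lie in a good field $k$, and let $M$ be a denominator of $w$.
Put $x=x_0\eps^{-M}$, $b=(x_0+z_0)\eps^{-M}$ and $\rho=\eps^{-M(1-w)}$. After
division by a power of $\eps$, the polynomial
$\Phi(x,\rho y,b)=D_{\rho y}f(x)+D_{\rho y}f(x+b)$ reduces to
\[
\sum_{e\in S_w}c_e\,(x_0^{n_e}+z_0^{n_e})\,y^{u_e}.
\]
The term of the incoming element is nonzero. By Corollary~\ref{cor:red}, $y=1$
is not a root, that is, $E(x_0)\ne E(z_0)$. So $E$ permutes every good field.

Write $E(x)=E_0(x^{2^j})$ with $E_0'\ne0$, and let $e_1$ be the outgoing
element. For $e\ne e_1$ in $S_w$, the integer $(u_e-u_{e_1})/u_{e_1}$ is odd. So
\eqref{eq:line} shows that all the differences $n_e-n_{e_1}$ have the same
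$2$-adic valuation. Hence
\[
E_0(x)=x^{n_{e_1}/2^j}\,H(x)^{2^\nu}
\]
for some $\nu\ge0$, where the Laurent polynomial $H$ is the sum of a constant
$c\neq0$ and of terms with odd exponents. Since $xH'=H+c$, the nonzero roots of
$E_0$ have multiplicity exactly $2^\nu$. If $\nu>0$, the exponents of $E_0$ have
the same parity, and so they are all odd. In either case
Lemma~\ref{lem:jordan} applies to $E_0$, and the claim follows.

Suppose that the first break satisfies $w<1$. By \eqref{eq:line}, the smallest
exponent of $E$ is $n_d=2^\alpha$. The largest one lies strictly between
$2^\alpha$ and $2^{\alpha+1}$, contrary to the claim. So $S_w=\{d\}$ for
$0<w<1$. Consequently $d\in S_1$, that is, $\max n_e=2^\alpha$.

At a break $w=1$ the value of $n_e$ does not change. At a break $w>1$ the
incoming $n_e$ is the largest exponent of $E$ and the outgoing one is the
smallest. By the claim and induction, $n_e$ remains a power of $2$ at every
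break. Its final value is $\deg f'$.
\end{proof}

The following lemma will show that Frobenius moves the leading term of every
large critical point of $D_bf$.

\begin{lemma}\label{lem:critical}
Assume \eqref{eq:standing}. Let $0<s<1$ be rational, and let $T$ be the set of
the odd $e\in S$ at which $e-v_es$ is largest among the odd elements of $S$.
Then $\sum_{e\in T}c_ex_0^{e-1-v_e}\ne0$ for every $x_0\in\ff q^*$.
\end{lemma}
\begin{proof}
Put $\gamma_e=c_ex_0^{e-u_e-v_e}$. For $w\ge s$, let $T_w$ be the set of the
$e\in S$ maximizing $e-u_ew-v_es$, and define
\[
B_s=\sum_{e\in T_s}\gamma_e(a^{u_e}b^{v_e}+a^{v_e}b^{u_e}),\qquad
B_w=\sum_{e\in T_w}\gamma_ea^{u_e}b^{v_e}\quad(w>s).
\]
Distinct elements of $T_w$ give distinct monomials, so $B_w\ne0$.

Let $w$ be rational, let $M$ be a common denominator of $s$ and $w$, and let
$b_0\ne0$ lie in a good field $k$. Put $x=x_0\eps^{-M}$,
$b=b_0\eps^{-M(1-s)}$ and $\rho=\eps^{-M(1-w)}$. By \eqref{eq:Phi}, after
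division by a power of $\eps$, the polynomial $\Phi(x,\rho y,b)$ reduces to
$B_w(y,b_0)$. Corollary~\ref{cor:red} gives the following.
\begin{itemize}
\item[$(**)$] If $B_w(y,b_0)$ is not the zero polynomial, it has at most two
roots in $k$, and only the root $0$ when $w>s$.
\end{itemize}

Let $C_w(b)$ be the coefficient of the lowest power of $a$ in $B_w(a,b)$. As $w$
increases, $C_w$ changes only at finitely many rational values $w>s$. At such a
value, the previous $C_w$ is the coefficient of the highest power of $a$ in
$B_w$. We prove by induction over these values that $C_w$ has no nonzero root in
any good field. This suffices, because for large $w$ we have $T_w=T$, and the
sum in the statement is $C_w(1)$.

First let $w=s$. Take a good field $k$ large enough to contain some $b_1$ with
$B_s(y,b_1)\ne0$. If $B_s(y,b_0)$ were zero for some $b_0\in k^*$, then by
symmetry $B_s(y,b_1)$ would have the three roots $0,b_0,b_1$, contrary to
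$(**)$. So $B_s(y,b_0)\ne0$ for all $b_0\in k^*$. Now $B_s=D_aD_bf_0$ for the
quadratic polynomial $f_0=\sum_{e\in T_s}\gamma_ex^{u_e+v_e}$, and $(**)$ shows
that $f_0$ is APN over all large good fields. By Theorem~\ref{th:Fan},
\[
B_s(a,b)=L_1\big(L_2(a)L_2(b)^{2^h}+L_2(a)^{2^h}L_2(b)\big).
\]
Thus $C_s$ is a constant multiple of a power of $L_2(b)$. Any root $b_0$ of
$C_s$ makes $B_s(y,b_0)$ vanish identically, so $C_s$ has no nonzero root in a
good field.

Now let $w>s$ be a value at which $C_w$ changes. By induction, the leading
coefficient of $B_w$ in $a$ has no nonzero root in a good field. By $(**)$,
$B_w$ has no zero in $k^*\times k^*$ for any good $k$.

Fix a good $k$. We show that the additive polynomial $Q(y)=B_w(\eps,y)$ is
$1$-bounded. If a Frobenius lift fixed two roots of $Q-t$, it would fix their
difference $\eta$, a nonzero root of $Q$. The ideal of $(\eps,\eta)$ would be
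generated by an absolutely irreducible factor of $B_w$ defined over $k$ and
different from $a$ and $b$. By the Hasse--Weil bound, $B_w$ would then have
zeros with nonzero coordinates in large good fields, a contradiction. After
division by a power of $\eps$, $Q$ reduces to $C_w$. By Lemma~\ref{lem:red}, the
only root of $C_w$ in $k$ is $0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $f\in\ff q[x]$ have degree $d=2^\alpha+2^\beta$, $\alpha>\beta\ge0$, once
its affine terms are removed. Then $f$ is exceptional APN if and only if it has
the form \eqref{eq:gold}. Moreover, $f$ has this form as soon as it is APN over
a single field $\ff{q^n}$ with $q^n>C(d)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:H} and Theorem~\ref{th:Fan}, it is enough to show that (H)
forces $f$ to be quadratic. Remove the affine terms of $f$. If $f=f_1^2$, then
$\Phi=(D_aD_bf_1)^2$, and we may replace $f$ by $f_1$. So we can assume
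\eqref{eq:standing}.

Take $k=\ff q$, $b=1/\eps$ and $P=D_bf$. The polynomial $P$ is $2$-bounded by
Lemma~\ref{lem:bounded}, and it has degree $2^\alpha$ by Lemma~\ref{lem:degree}.
Also $P'=D_bf'\ne0$, since $f'$ is nonconstant. Suppose that $P$ is not affine.
By Theorem~\ref{th:char}, there is $\xi\in\Kb$ such that
\[
f'(\xi+b)=f'(\xi),\qquad P(\xi)\in F.
\]

By Lemma~\ref{lem:degree}, $\deg f'=2^j$ for some $j$. If $|\xi|\le|b|$, then
$|f'(\xi+b)+f'(\xi)|=|b|^{2^j}\neq0$. Hence $|b|=|\xi|^{1-s}$ for a rational $s$
with $0<s<1$.

Every nonzero $z\in\Kb$ can be written as $z_0\eps^r(1+\delta)$ with
$z_0\in\kb^*$, $r\in\mathbb Q$ and $|\delta|<1$. Call $z_0$ its leading
coefficient. Since $\sigma$ preserves the absolute value and fixes $\eps^r$, the
nonzero elements of $F$ have leading coefficient in $\ff q$. Let $\xi_0$ be the
leading coefficient of $\xi$. As $S_s=\{d\}$, the term
$c_d\xi^{2^\alpha}b^{2^\beta}$ is strictly larger than all the other terms of
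$P(\xi)$. So $c_d\xi_0^{2^\alpha}\in\ff q$, and therefore $\xi_0\in\ff q^*$.

The largest terms of $f'(\xi+b)+f'(\xi)$ are the $c_e\xi^{e-1-v_e}b^{v_e}$ with
$e$ in the set $T$ of Lemma~\ref{lem:critical}. Their leading coefficients must
cancel, so $\sum_{e\in T}c_e\xi_0^{e-1-v_e}=0$. This contradicts
Lemma~\ref{lem:critical}.

Thus $P$ is affine. As $b$ is transcendental over $\ff q$, the polynomial $\Phi$
does not involve $x$. By \eqref{eq:Phi}, $e=u_e+v_e$ for all $e\in S$, and $f$
is quadratic.
\end{proof}

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds for every polynomial whose degree $d$ is not of the
form $2^\beta(4^h-2^h+1)$ with $\beta\ge0$ and $h\ge2$.
\end{corollary}
\begin{proof}
Let $f$ be exceptional APN, and let $x_0$ and $b_0\neq0$ lie in a good field
$k$. Apply Corollary~\ref{cor:red} with $x=x_0/\eps$, $b=b_0/\eps$,
$\rho=1/\eps$ and $\kappa=c_d\eps^{-d}$. The reduction is
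$D_yD_{b_0}(x^d)$ evaluated at $x=x_0$, which is nonzero because $d$ is not a
power of $2$. So $x^d$ is APN over every good field. By Theorem~\ref{th:HM} and
the hypothesis, the odd part of $d$ is a Gold number, and
Theorem~\ref{th:main} applies.
\end{proof}

We close with two questions about the method.

\begin{open}
For the degrees left out of Corollary~\ref{cor:main}, the derivative of the
leading monomial has degree $2^{\beta+h}(2^h-1)$. Is there an analogue of
Theorem~\ref{th:char} for $2$-bounded polynomials of these degrees?
\end{open}

\begin{open}
Step 3 of the proof of Theorem~\ref{th:char} uses the classification of finite
simple groups through Theorem~\ref{th:Gur}. Can it be replaced by a ramification
argument in the style of Lemma~\ref{lem:genus}?
\end{open}

\begin{thebibliography}{99}

\bibitem{AJD} C. Agrinsoni, H. Janwa, M. Delgado, Resolution of the exceptional
APN conjecture in the Gold degree case, Des. Codes Cryptogr. 93 (2025)
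2591--2610.

\bibitem{AHI} Y. Aubry, F. Herbaut, A. Issa, Polynomials with maximal
differential uniformity and the exceptional APN conjecture, arXiv:2207.13945.

\bibitem{AHV} Y. Aubry, F. Herbaut, J. F. Voloch, Maximal differential
uniformity polynomials, Acta Arith. 188 (2019) 345--366.

\bibitem{AMR} Y. Aubry, G. McGuire, F. Rodier, A few more functions that are not
APN infinitely often, Contemp. Math. 518 (2010) 23--31.

\bibitem{BC} D. Bartoli, M. Calderini, On construction and (non)existence of
$c$-(almost) perfect nonlinear functions, Finite Fields Appl. 72 (2021) 101835.

\bibitem{CCZ} C. Carlet, P. Charpin, V. Zinoviev, Codes, bent functions and
permutations suitable for DES-like cryptosystems, Des. Codes Cryptogr. 15 (1998)
125--156.

\bibitem{Caullery} F. Caullery, Polynomial functions of degree 20 which are APN
infinitely often, arXiv:1212.4638.

\bibitem{FanExc} X. Fan, A complete classification of exceptional polynomials
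over finite fields, arXiv:2608.27255.

\bibitem{Fan} X. Fan, A complete classification of quadratic exceptional APN
polynomials, arXiv:2612.41108.

\bibitem{Gur} R. M. Guralnick, Subgroups of prime power index in a simple group,
J. Algebra 81 (1983) 304--311.

\bibitem{GM} R. M. Guralnick, P. M\"uller, Exceptional polynomials of affine
type, J. Algebra 194 (1997) 429--454.

\bibitem{GTZ} R. M. Guralnick, T. J. Tucker, M. E. Zieve, Exceptional covers and
bijections on rational points, Int. Math. Res. Not. (2007) rnm004.

\bibitem{GZ} R. M. Guralnick, M. E. Zieve, Polynomials with $\mathrm{PSL}(2)$
monodromy, Ann. of Math. 172 (2010) 1315--1359.

\bibitem{HM} F. Hernando, G. McGuire, Proof of a conjecture on the sequence of
exceptional numbers, classifying cyclic codes and APN functions, J. Algebra 343
(2011) 78--92.

\bibitem{KR} E. Kani, M. Rosen, Idempotent relations and factors of Jacobians,
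Math. Ann. 284 (1989) 307--327.

\bibitem{Nyberg} K. Nyberg, Differentially uniform mappings for cryptography,
in: EUROCRYPT '93, Lecture Notes in Comput. Sci. 765, 1994, 55--64.

\bibitem{Rodier4e} F. Rodier, Functions of degree $4e$ that are not APN
infinitely often, Cryptogr. Commun. 3 (2011) 227--240.

\end{thebibliography}

\end{document}
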